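\documentclass[10pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title{The $\Delta\Delta RsG$ mappings with arbitrary periods and the integrable products of their involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the mappings derived from the double discrete related sine-Gordon $(\Delta\Delta RsG)$ equation are Liouville integrable for all relatively prime periods, including the case of two odd periods left out by Iatrou. We decide for which periods they belong to his hierarchy of asymmetric mappings. We also classify, in arbitrary dimension, the products of the underlying involutions that have zero algebraic entropy.
\end{abstract}

\section{Introduction}

The $\Delta\Delta RsG$ equation of Iatrou \cite{ai,ai2} is
\begin{equation}
V_{l+1,m+1}=-V_{l,m}+\frac{b-a(V_{l+1,m}+V_{l,m+1})}{c(V_{l+1,m}+V_{l,m+1})+a}.
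\end{equation}
We assume that it is nonlinear, i.e. $c\ne0$ and $\kappa=(a^2+bc)/c^2\ne0$, and put $U=V+a/(2c)$. Let $\zeta_1,\zeta_2$ be relatively prime positive integers and $N=\zeta_1+\zeta_2$. The solutions that depend only on $\zeta_1l+\zeta_2m$ are the orbits of
\begin{equation}\label{map}
F:\quad U_0'=U_1,\ \dots,\ U_{N-2}'=U_{N-1},\quad U_{N-1}'=-U_0+\frac{\kappa}{U_{\zeta_1}+U_{\zeta_2}}.
\end{equation}
For odd $N$ there is a {\em reduced mapping} in the $N-1$ variables $U_i+U_{i+1}$. We take $N\ge3$ throughout.\footnote{For $N=2$ the mapping is area preserving and has the integral $(4U_0U_1-\kappa)^2$.}

The hierarchy of asymmetric mappings of \cite{ai} consists of the products $L_n\circ\dots\circ L_1$, $n\ge2$. The involution $L_k$ changes only the $k$th of the variables $x_1,\dots,x_n$. With the leading coefficient scaled to one, it is
\begin{equation}\label{Lk}
L_k:\quad x_k'=-x_k-\frac{X_k^2+\epsilon X_k+\xi_k}{X_k+\gamma_k},\qquad X_k=\sum_{j\ne k}x_j.
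\end{equation}

In \cite{ai2} the mapping (\ref{map}) with $N$ odd is related to a periodic reduction of the lattice potential KdV equation. For $\zeta_1=1$ and $\zeta_2$ even, a power of the reduced mapping is shown there to lie in the hierarchy. The case of two odd periods is not treated, and membership of the hierarchy for other periods is posed as a question.

Liouville integrability has since been proved for KdV and potential KdV reductions with one period equal to one \cite{hkqt}, and for reductions of Hirota's KdV equation with $N$ odd \cite{hk}. Poisson brackets for general periods are given in \cite{tkq}. When both periods are odd, (\ref{map}) is an {\em antiperiodic} reduction of the potential KdV equation. Lax pairs for such twisted reductions were constructed in \cite{okhq}, but to our knowledge involution and independence of the integrals have not been proved for them in general. On the geometric side, the KdV reductions with one period equal to one were recently regularized and shown to have quadratic degree growth \cite{dsw}.

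The paper is arranged in the following way. In section 2 we attach involutions to the edges of a signed graph, and show that cycles and three-edge stars give integrable mappings.\footnote{A mapping in $d$ dimensions is {\em Liouville integrable} if it preserves a Poisson bracket of rank $2r$ and has $d-r$ functionally independent integrals in involution. Its {\em degree} is its degree as a birational map of projective space, and its {\em algebraic entropy} \cite{bv} is $\lim t^{-1}\log\deg g^t$.} In section 3 we deduce the Liouville integrability of (\ref{map}) for all periods. In section 4 we prove a converse: on any graph, every product of infinite order and zero entropy comes from cycles and three-edge stars. In section 5 we show that (\ref{map}) belongs to the hierarchy, in the sense of \cite{ai2}, exactly when $N$ is odd. We also show there that the hierarchy accounts for all products of the involutions (\ref{Lk}) with zero entropy.

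\section{Involutions on a graph}

Let $\Gamma$ be a finite graph without loops or multiple edges. Each vertex $i$ carries a complex variable $f_i$ and a parameter $\beta_i$, and each edge $e=\{i,j\}$ carries a sign $\sigma_e=\pm1$. Put $\varphi_e=f_i+\sigma_ef_j$, which is defined up to sign, and
\begin{equation}\label{re}
r_e:\quad f_i'=f_i+\frac{\beta_i-\beta_j}{f_i+\sigma_ef_j},\quad
f_j'=f_j+\frac{\beta_j-\beta_i}{f_j+\sigma_ef_i},\quad \beta_i'=\beta_j,\quad\beta_j'=\beta_i,
\end{equation}
all other quantities being unchanged.\footnote{For $\sigma_e=1$ this is Adler's transformation of the dressing chain \cite{adler}. Birational Weyl group actions of the same shape, for general Cartan matrices, are due to Noumi and Yamada \cite{ny}.} The change of variable $f_i\to-f_i$ reverses the signs of the edges at $i$, so the edges of any tree can be made positive. Each $r_e$ has Jacobian determinant $1$ in the variables $f$. If $\sigma_e=1$, it preserves
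\begin{equation}\label{cubic}
\Sigma=\sum_if_i\qquad\mbox{and}\qquad{\cal C}=\sum_i\left(\tfrac13f_i^3+\beta_if_i\right).
\end{equation}

We write $e\sim e'$ if the two edges have exactly one common vertex. Then
\begin{equation}\label{cox}
r_e^2=\mathrm{id},\qquad r_er_{e'}=r_{e'}r_e\ \ (e\cap e'=\emptyset),\qquad r_er_{e'}r_e=r_{e'}r_er_{e'}\ \ (e\sim e').
\end{equation}
Only the last relation needs a calculation. Take positive edges $e=\{1,2\}$ and $e'=\{2,3\}$. The mapping $r_er_{e'}r_e$ interchanges $\beta_1$ and $\beta_3$, preserves $f_1+f_2+f_3$, and gives
\[
f_1'=f_1+\frac{(\beta_1-\beta_3)\varphi_{e'}}{\varphi_e\varphi_{e'}+\beta_2-\beta_3},\qquad
f_3'=f_3+\frac{(\beta_3-\beta_1)\varphi_{e}}{\varphi_e\varphi_{e'}+\beta_2-\beta_1}.
\]
This is symmetric under $1\leftrightarrow3$, as required.

A product of the $r_e$ that restores the parameters is an autonomous mapping of the $f_i$. We now show that in two cases all such mappings are Liouville integrable, for all values of the parameters.

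\medskip
Case 1) {\em $\Gamma$ is a cycle of length $N\ge3$.} Let $\sigma$ be the product of its signs. After changes of sign we can index the variables by integers, with
\[
f_{j+N}=\sigma f_j,\qquad\beta_{j+N}=\beta_j,\qquad\varphi_j=f_j+f_{j+1}.
\]
The involution $r_j$ of the edge $\{j,j+1\}$ interchanges $\beta_j$ and $\beta_{j+1}$, and acts on the $\varphi$'s by
\begin{equation}\label{rj}
\varphi_{j\pm1}'=\varphi_{j\pm1}\mp(\beta_j-\beta_{j+1})/\varphi_j.
\end{equation}
We also use the shift $S:(f_j',\beta_j')=(f_{j+1},\beta_{j+1})$ and the negation $\nu:f_j'=-f_j$.

If $\sigma\ne(-1)^N$, then $\varphi_0,\dots,\varphi_{N-1}$ are coordinates. If $\sigma=(-1)^N$, they satisfy the single relation
\begin{equation}\label{rel}
\sum_{j=0}^{N-1}(-1)^j\varphi_j=0,
\end{equation}
and integrability will refer to the mapping induced on this hyperplane. The omitted variable is recovered by a summation, because the increments of the $f_j$ depend only on the $\varphi$'s.

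Define a constant bracket by
\begin{equation}\label{pb}
\{\varphi_j,\varphi_{j+1}\}=1,\qquad\{\varphi_i,\varphi_j\}=0\quad(i-j\not\equiv\pm1\bmod N).
\end{equation}
It is preserved by $S$ and $\nu$. It is also preserved by (\ref{rj}), which is the time-one flow of the Hamiltonian $(\beta_j-\beta_{j+1})\log\varphi_j$. A linear form $\sum c_j\varphi_j$, with $c_{j+N}=\sigma c_j$, is a Casimir exactly when $c_{j+1}=c_{j-1}$ for all $j$. In particular the left side of (\ref{rel}) is a Casimir when $\sigma=(-1)^N$, and we obtain the following table.
\begin{equation}\label{table}
\begin{array}{cc|ccc}
N&\sigma&\mbox{dimension}&\mbox{rank}&\mbox{integrals needed}\\\hline
\mbox{odd}&1&N&N-1&(N+1)/2\\
\mbox{even}&-1&N&N&N/2\\
\mbox{odd}&-1&N-1&N-1&(N-1)/2\\
\mbox{even}&1&N-1&N-2&N/2
\end{array}
\end{equation}

To construct the integrals,\footnote{For $\sigma=1$ they are the integrals of the periodic dressing chain of Veselov and Shabat \cite{vs}. The third row of (\ref{table}) is a restriction of the first, after $\varphi_j\to(-1)^j\varphi_j$. The second row is the one needed for two odd periods. We give one proof for all four.} put $\lambda_j=\lambda+\beta_j$, $K=\mathrm{diag}(1,\sigma)$ and
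\[
M_j=\begin{pmatrix}\varphi_j&\lambda_j\\1&0\end{pmatrix},\qquad T_j=\sigma^jKM_{j+N-1}\cdots M_{j+1}M_j.
\]
From $M_{j+N}=\sigma KM_jK$ we get
\begin{equation}\label{lax}
T_{j+1}M_j=M_jT_j,\qquad T_{j+N}=KT_jK.
\end{equation}
Hence $I(\lambda)=\mathrm{tr}\,T_j=\sum_kI_k\lambda^k$ does not depend on $j$. With $Y=\varphi_{j-1}\varphi_j+\lambda_j$ and $Z=\varphi_j\varphi_{j+1}+\lambda_{j+1}$ we have
\[
M_{j+1}M_jM_{j-1}=\begin{pmatrix}(YZ-\lambda_j\lambda_{j+1})/\varphi_j&\lambda_{j-1}Z\\Y&\lambda_{j-1}\varphi_j\end{pmatrix}.
\]
Since $r_j$ preserves $Y$ and $Z$, it preserves $T_{j-1}$. Together with the definition of $T_j$, this gives
\begin{equation}\label{inv}
I\circ r_j=I,\qquad I\circ S=\sigma I,\qquad I\circ\nu=(-1)^NI.
\end{equation}

Next we prove involution. The four entries of the first equation in (\ref{lax}) show that we can write
\[
T_j=\begin{pmatrix}I/2+D_j&\lambda_jG_j\\G_{j-1}&I/2-D_j\end{pmatrix},
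\]
where
\begin{equation}\label{DG}
D_{j+1}+D_j=\varphi_jG_j,\qquad\varphi_j(D_{j+1}-D_j)=\lambda_jG_{j-1}-\lambda_{j+1}G_{j+1}.
\end{equation}
Moreover $D_{j+N}=D_j$, $G_{j+N}=\sigma G_j$, and $\partial I/\partial\varphi_j=(T_jM_j^{-1})_{11}=G_j$. Let a bar denote evaluation at a second value $\bar\lambda$ of the spectral parameter. By (\ref{DG}),
\[
2(D_{j+1}\bar D_{j+1}-D_j\bar D_j)=\bar G_j(\lambda_jG_{j-1}-\lambda_{j+1}G_{j+1})+G_j(\bar\lambda_j\bar G_{j-1}-\bar\lambda_{j+1}\bar G_{j+1}).
\]
Summing over a period, we find
\[
0=(\lambda-\bar\lambda)\sum_j(G_{j-1}\bar G_j-G_j\bar G_{j-1})=(\lambda-\bar\lambda)\{I(\lambda),I(\bar\lambda)\}.
\]
Thus the $I_k$ are in involution.

It remains to prove independence. Expanding the trace shows that the part of $I_k$ of highest degree is a sum of monomials with coefficients $\pm1$. They are obtained from $\varphi_0\cdots\varphi_{N-1}$ by deleting $k$ disjoint pairs of cyclically adjacent factors, in all possible ways. Order monomials by degree, and then lexicographically with $\varphi_0>\varphi_1>\cdots$. The leading monomial of $I_k$ is then
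\[
\varphi_0\varphi_1\cdots\varphi_{N-2k-1}\qquad(N-2k\ge1).
\]
When (\ref{rel}) holds, we first eliminate $\varphi_{N-1}=\pm\varphi_0+\cdots$. The leading monomial now comes from the terms that contained both $\varphi_0$ and $\varphi_{N-1}$, and it is
\[
\varphi_0^2\varphi_1\cdots\varphi_{N-2k-2}\qquad(N-2k\ge2).
\]
In each list the exponent vectors are linearly independent. Distinct monomials in the corresponding $I_k$ therefore have distinct leading terms, so these $I_k$ are algebraically, and hence functionally, independent. Their number is $\lceil N/2\rceil$ in the first list and $\lfloor N/2\rfloor$ in the second, as (\ref{table}) requires.

\medskip
Case 2) {\em $\Gamma$ is a star with three edges.} Let the centre be $0$, make the signs positive, and put $\varphi_k=f_0+f_k$, $k=1,2,3$. The function
\[
{\cal Q}=\varphi_1^2+\varphi_2^2+\varphi_3^2-2(\varphi_1\varphi_2+\varphi_1\varphi_3+\varphi_2\varphi_3)-4\beta_0
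\]
is invariant. Indeed, $r_{\{0,1\}}$ adds $(\beta_0-\beta_1)/\varphi_1$ to both $\varphi_2$ and $\varphi_3$, which changes the quadratic part by $-4(\beta_0-\beta_1)$. The integrals $\Sigma,{\cal Q},{\cal C}$ are independent, because on $\Sigma=0$ the $\varphi_k$ are coordinates and the cubic part of ${\cal C}$ is $\varphi_1\varphi_2\varphi_3$. As volume is preserved, so is the rank two bracket
\[
\{A,B\}=\partial(A,B,\Sigma,{\cal Q})/\partial(f_0,f_1,f_2,f_3).
\]
It has the Casimirs $\Sigma$ and ${\cal Q}$, so the three integrals are in involution.

\section{$\zeta_1$ and $\zeta_2$ arbitrary}

In this section we write (\ref{map}) as a mapping on a cycle, and so obtain the following result.

\begin{theorem}\label{t1}
If $\zeta_1$ and $\zeta_2$ are both odd, $F$ preserves a constant symplectic structure and has $N/2$ functionally independent polynomial integrals in involution. If $N$ is odd, the same holds for the reduced mapping, with $(N-1)/2$ integrals.
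\end{theorem}

As in \cite{ai2}, the function $u_{l,m}=(-1)^lU_{\zeta_1l+\zeta_2m}$ satisfies the potential KdV equation
\begin{equation}\label{kdv}
(u_{l+1,m+1}-u_{l,m})(u_{l+1,m}-u_{l,m+1})=\kappa.
\end{equation}
Let $P_j$ be the unique lattice point with $l-m=j$ and $0\le\zeta_1l+\zeta_2m<N$. These points form a staircase. Its $j$th step $P_j-P_{j-1}$ is either horizontal, $(1,0)$, or vertical, $(0,-1)$, and $P_{j+N}=P_j+(\zeta_2,-\zeta_1)$. Step $0$ is vertical and step $1$ is horizontal. Let $u_j$ be the value of $u$ at $P_j$, and set\footnote{Staircase initial values go back to \cite{qcpn}. The passage from (\ref{kdv}) to Adler's transformation by differences along edges is from \cite{ptv}; see also \cite{kt}.}
\begin{equation}\label{fu}
f_j=u_j-u_{j-1},\qquad\beta_j=\begin{cases}\kappa,&\mbox{step $j$ vertical},\\0,&\mbox{step $j$ horizontal}.\end{cases}
\end{equation}
This is a cycle with $\sigma=(-1)^{\zeta_2}$. Up to order and signs, $u_0,\dots,u_{N-1}$ are the variables $U_0,\dots,U_{N-1}$.

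The involution $r_j$ adds $(\beta_j-\beta_{j+1})/(u_{j+1}-u_{j-1})$ to $u_j$. If steps $j$ and $j+1$ are parallel, it is the identity. If step $j$ is vertical and step $j+1$ is horizontal, then by (\ref{kdv}) it moves $P_j$, and its periodic copies, by $(1,1)$. The same description applies to the staircases produced by such moves.

In particular $r_0$ produces the staircase $1\le\zeta_1l+\zeta_2m\le N$. This is the original one translated by any $(l_*,m_*)$ with $\zeta_1l_*+\zeta_2m_*=1$. Allowing for the factor $(-1)^l$ in $u$, we see that $F$ acts on the $f_j$ by
\begin{equation}\label{F}
F=\nu^{l_*}\circ S^{l_*-m_*}\circ r_0.
\end{equation}
So $F$ preserves (\ref{pb}). Since $Nl_*+\zeta_2(l_*-m_*)\equiv\zeta_1l_*+\zeta_2m_*=1\pmod2$, equation (\ref{inv}) gives $I_k\circ F=-I_k$. Hence the $I_k^2$ are integrals.

The mapping (\ref{map}) is symmetric in $\zeta_1$ and $\zeta_2$, so we may take $\zeta_2$ odd. Then $\sigma=-1$, and $U\mapsto f$ is a linear isomorphism. For even $N$ we are in the second row of (\ref{table}). For odd $N$ we are in the third row. There the kernel of $U\mapsto\varphi$ is spanned by $U_i=(-1)^i$, so the mapping of the $\varphi$'s is the reduced mapping. This proves theorem \ref{t1}.

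As an example take $\zeta_1=1$ and $\zeta_2=3$, i.e.
\[
w'=x,\quad x'=y,\quad y'=z,\quad z'=-w+\frac{\kappa}{x+z}.
\]
Here $(\varphi_0,\dots,\varphi_3)=(-x-z,\,y-w,\,x-z,\,-w-y)$. The bracket is
\[
\{w,x\}=\{x,y\}=\{y,z\}=\{w,z\}=-\tfrac12,\qquad\{w,y\}=\{x,z\}=0,
\]
and the two functions that change sign at each iteration are
\[
I_0=(y-w)(x-z)[(w+y)(x+z)-\kappa],\qquad I_1=2(wx-xy+yz+wz)-\kappa.
\]

\section{Products of involutions}

In this section we show that cases 1) and 2) are the only sources of zero entropy, whatever the graph and the parameters.

A {\em symmetry} $\pi$ of $\Gamma$ permutes the pairs $(f_i,\beta_i)$ and changes the signs of some $f_i$, in such a way that the $\varphi_e$ are permuted up to sign. It conjugates $r_e$ to $r_{\pi(e)}$. Fix the parameters and consider a product
\begin{equation}\label{g}
g=\pi\circ r_{e_m}\circ\dots\circ r_{e_1}.
\end{equation}
A factor that meets two equal parameters is the identity. We always delete such factors, which does not change $g$.

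Take a lattice with one basis vector $\alpha_e$ for each edge. Define a symmetric form by $(\alpha_e,\alpha_{e'})=2,-1,0$ according as $e=e'$, $e\sim e'$ or $e\cap e'=\emptyset$, and put $s_e\theta=\theta-(\theta,\alpha_e)\alpha_e$. We use the following standard facts \cite[chapter 5]{hum}. The group $W$ generated by the $s_e$ has the defining relations (\ref{cox}). The coordinates of a root $w\alpha_e$, $w\in W$, are all nonnegative or all nonpositive, and their sum is called the height, $\hgt$. If $w=s_{e_1}\cdots s_{e_m}$ is a reduced (i.e. shortest) expression, then
\begin{equation}\label{theta}
\theta_k=s_{e_1}\cdots s_{e_{k-1}}\alpha_{e_k},\qquad k=1,\dots,m,
\end{equation}
is a list, without repetition, of the positive roots that $w^{-1}$ makes negative.

For a set $J$ of edges, $W_J$ is the subgroup generated by the $s_e$, $e\in J$. We call $J$ {\em affine} if it is a union of vertex-disjoint cycles and three-edge stars. On each component of such a set the form is given by a Cartan matrix of affine type $A$, so it is positive semidefinite on the span of $J$. Finally, let $\pi$ permute the $\alpha_e$, and attach to (\ref{g}) the integer matrix $\hat g=s_{e_1}\cdots s_{e_m}\pi^{-1}$.

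\begin{theorem}\label{t2}
Suppose that $g$ restores the parameters. Its algebraic entropy is the logarithm of the spectral radius of $\hat g$. The entropy is zero if and only if a positive power of $g$ is conjugate, by a product of the $r_e$, to a product of involutions from an affine set $J$. In that case either $g$ has finite order, or $\deg g^t$ lies between two positive multiples of $t^2$.
\end{theorem}

The components of $J$ involve disjoint sets of variables. So in the zero entropy case a power of $g$ is birationally conjugate to a direct product of the integrable mappings of section 2 and an identity map.

The proof uses two facts established in the appendices. In appendix A we show that for every product (\ref{g}), reduced or not,
\begin{equation}\label{deg}
\deg g=1+\sum_{k=1}^m\hgt\theta_k.
\end{equation}
In appendix B we show that every unipotent element of $W$ is conjugate to an element of some $W_J$ with $J$ affine.

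Apply (\ref{deg}) first with pairwise distinct parameters. In view of (\ref{cox}), it shows that the right side depends only on $w=s_{e_1}\cdots s_{e_m}$. Calling it $d(w)$, we also get $d(ww')\le d(w)d(w')$.

Now return to the given parameters. Moving the symmetries to the left writes $g^t$ in the form (\ref{g}), with no factor to be deleted. So $\deg g^t=d(w_t)$, where $w_t=\hat g^t\pi^t\in W$, and
\[
\deg g^t=1+\sum_{i=0}^{t-1}\hgt\left(\hat g^i(\theta_1+\dots+\theta_m)\right).
\]
The spectral radius $\rho$ of $\hat g$ is at least one, so the entropy is at most $\log\rho$. For the opposite inequality, take a reduced expression of any $w\in W$. Telescoping gives
\[
w\alpha_e=\alpha_e-\sum_k(\alpha_e,\alpha_{e_k})\theta_k.
\]
The $\theta_k$ are now positive, so every entry of $w$ has modulus at most $2d(w)$. Taking $w=w_t$ shows that the entropy is at least $\log\rho$.

Suppose that $\rho=1$. By Kronecker's theorem the eigenvalues of $\hat g$ are roots of unity. So for some $t>0$ we have $\pi^t=\mathrm{id}$ and $w_t=\hat g^t$ unipotent. By appendix B, $w_t=hyh^{-1}$ with $h\in W$, $y\in W_J$ and $J$ affine. The relations (\ref{cox}) turn this into the required conjugacy of mappings.

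It remains to estimate $d(y^i)$ for $y\in W_J$. The group $W_J$ is a product of affine Weyl groups, so after taking a power we may assume that $y$ is a translation in each factor. If $y=1$, then $g$ has finite order. Otherwise $y^i$ sends a root $\theta$ of a component of $J$ to $\theta+ic(\theta)\delta$. Here $\delta$ is the sum of the $\alpha_e$ of that component, and $c$ is bounded, depends only on $\theta$ modulo $\delta$, and is not identically zero. So the number of positive roots made negative by $y^{-i}$ is of exact order $i$, and their heights are $O(i)$. An affine root system has boundedly many roots of each height, hence $d(y^i)$ is of exact order $i^2$. By submultiplicativity the same is true of $\deg g^i$.

This estimate also shows that any product of involutions from an affine set has zero entropy, and theorem \ref{t2} is proved.

In practice the heights in (\ref{deg}) are found from the numbers $h_e=\hgt(s_{e_1}\cdots s_{e_k}\alpha_e)$. They all start at $1$. Each factor $r_e$, in the order of application, contributes the current $h_e$ to the degree and then acts by\footnote{This is the numbers game for $W$, see \cite[chapter 4]{bb}.}
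\begin{equation}\label{game}
h_e'=-h_e,\qquad h_{e'}'=h_{e'}+h_e\quad(e'\sim e).
\end{equation}

We shall need these heights for $F$, with $\zeta_2$ odd. Give the $j$th step of the initial staircase the label $j$, and let $r_j$ interchange the labels of steps $j$ and $j+1$. The differences of consecutive labels obey (\ref{game}). Under these moves a horizontal step stays in its column and a vertical step in its row.

The iterate $F^t$ moves in turn the points $(l,m)$ with $\zeta_1l+\zeta_2m=i$, for $i=0,\dots,t-1$. The horizontal step leaving such a point originally started at $(l,m-\lfloor i/\zeta_2\rfloor)$. The vertical step arriving there originally ended at $(l-\lfloor i/\zeta_1\rfloor,m)$. The height contributed by this move is therefore\footnote{Hence $\deg F^t\sim Nt^2/(2\zeta_1\zeta_2)$, which is the leading term found in \cite{vdk} for periodic KdV reductions.}
\begin{equation}\label{heights}
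1+\lfloor i/\zeta_1\rfloor+\lfloor i/\zeta_2\rfloor.
\end{equation}

\section{The hierarchy of asymmetric mappings}

In this section we answer the question of \cite{ai2} for the $\Delta\Delta RsG$ equation, and then find the products of the involutions (\ref{Lk}) that have zero entropy. Put
\begin{equation}\label{xf}
f_0=-\frac\epsilon2-\sum_{k=1}^nx_k,\qquad f_k=x_k+\frac\epsilon2-\gamma_k,\qquad\beta_0-\beta_k=\eta_k,
\end{equation}
where $\eta_k=\xi_k-\gamma_k(\epsilon-\gamma_k)$. Note that $L_k$ is nonlinear exactly when $\eta_k\ne0$. Equation (\ref{xf}) identifies the space of the $x_k$ with the hyperplane
\begin{equation}\label{hyp}
\Sigma=C,\qquad C=\tfrac12(n-1)\epsilon-\sum_k\gamma_k.
\end{equation}
We have $f_0+f_k=-(X_k+\gamma_k)$, and (\ref{Lk}) becomes $f_k'=f_0+\eta_k/(f_0+f_k)$. Thus, on the complete graph with vertices $0,\dots,n$ and positive signs, $L_k$ is $r_{\{0,k\}}$ followed by the transposition of the vertices $0$ and $k$.\footnote{So $L_k$ is Adler's Yang-Baxter map, and the hierarchy consists of its transfer maps in the sense of Veselov \cite{ves}. The device used next, of absorbing the transpositions to obtain a Coxeter group, was applied to abstract groups by Manturov \cite{man}.}

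To move the transpositions in $L_{k_m}\circ\dots\circ L_{k_1}$ to the left, place a token $k$ on each vertex $k$. At the $j$th step interchange the tokens $0$ and $k_j$. Let $v_j$ be the position of token $0$ after this step, with $v_0=0$. Then
\begin{equation}\label{walk}
L_{k_m}\circ\dots\circ L_{k_1}=\pi\circ r_{e_m}\circ\dots\circ r_{e_1},\qquad e_j=\{v_{j-1},v_j\},
\end{equation}
where $\pi$ returns the tokens to their places.

\begin{theorem}\label{t3}
If $N$ is odd and $\zeta_2$ is the even period, then the $\zeta_2$th power of the reduced mapping is linearly conjugate to a member of the hierarchy with $n=N-1$. If both periods are odd, then no surjective affine map carries a positive power of $F$ to a member of the hierarchy.
\end{theorem}

Apply $r_0,r_1,\dots,r_{N-2}$, in this order, to the staircase of section 3. The vertical step $0$ passes the next $N-1$ steps, and the result is the staircase translated by $(0,1)$. For $\zeta_2$ even we have $\sigma=1$ and $\Sigma=0$, and by (\ref{walk})
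\[
F^{\zeta_2}=S^{-1}\circ r_{N-2}\circ\dots\circ r_0=L_{N-1}\circ\dots\circ L_1.
\]
Here $x_k=f_k$ and $\epsilon=\gamma_k=0$, while $\xi_k=\kappa$ if step $k$ is horizontal and $\xi_k=0$ if it is vertical. The kernel of $U\mapsto f$ is spanned by $U_i=(-1)^i$, so this proves the first statement.\footnote{The argument also covers the alternative $\Delta\Delta KdV$ equation of \cite{ai,ai2}, for periods of either parity. That equation becomes (\ref{kdv}) when a linear function of $l$ and $m$ is added to the field. The differences $f_j$ are then periodic with a constant sum.}

Every member of the hierarchy has the integral ${\cal C}$, which has degree three on (\ref{hyp}). For the second statement it is therefore enough to show that no power $F^t$ has a polynomial integral $R$ of degree three.

Suppose that $R$ exists. We may take $t\ge N$, so that every $r_j$ occurs in $F^t$. The heights (\ref{heights}) are positive. By (\ref{Ee}) of appendix A, $F^t$ therefore pulls each of the divisors $E_e$ defined there back to a hypersurface of the affine space. As $R\circ F^t=R$ is a polynomial, $R$ has no pole on any $E_e$.

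For $e=\{j,j+1\}$ this means that no negative power of $x$ appears in $R$ when we substitute
\[
f_j=1/x,\qquad\varphi_j=(\beta_{j+1}-\beta_j)x+yx^2.
\]
Give $x$, $y$ and the other $f$'s the weights $-1$, $3$ and $1$, take the part of weight three, and put $y=0$. We find that on $\varphi_j=0$ the cubic part $R_3$ of $R$ is independent of $f_j$, i.e.
\begin{equation}\label{cond}
\partial R_3/\partial u_j=0\quad\mbox{whenever}\quad u_{j+1}=u_{j-1}.
\end{equation}

Since $N$ is even, we can split $R_3$ according to its degree in the $u_j$ with odd $j$, and each part satisfies (\ref{cond}). By the symmetry between even and odd indices it suffices to treat the degrees three and two. The part of degree three vanishes, by (\ref{cond}) with $j$ odd.

The $\varphi_j=u_{j+1}-u_{j-1}$ with $j$ odd form a basis of the linear forms in the even-indexed variables. So the part of degree two is $\sum_{j\ \mathrm{odd}}\varphi_jQ_j$, summed over a period, with $Q_j$ quadratic in the odd-indexed variables. For odd indices (\ref{cond}) gives $Q_j=c_ju_j^2$, where $c_{j+N}=-c_j$ because $u_{j+N}=-u_j$. For even $j$ it then gives $c_{j-1}=c_{j+1}$. Hence all the $c_j$ vanish and $R_3=0$. This contradiction proves theorem \ref{t3}.

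\begin{theorem}\label{t4}
Suppose that all the $L_k$ are nonlinear, and that $C\ne0$ if $n=3$. Then $L_1,\dots,L_n$ generate the free product of $n$ groups of order two. An element of this group has zero algebraic entropy if and only if it is conjugate in the group to a power of $L_{k_\ell}\circ\dots\circ L_{k_1}$ with $k_1,\dots,k_\ell$ distinct.
\end{theorem}

For $\ell\ge2$ such a product is a member of the hierarchy in $\ell$ variables, with the other variables as parameters. All remaining elements have exponential degree growth.

By appendix A, formula (\ref{deg}) holds on the hyperplane (\ref{hyp}), and hence so does the entropy formula of theorem \ref{t2}. No factor of (\ref{walk}) is deleted, because $\eta_k\ne0$.

Suppose that $k_{j+1}\ne k_j$ for all $j$. Then $v_{j+1}\ne v_{j-1}$, so $e_{j+1}\sim e_j$ and $e_{j+2}\ne e_j$. None of the relations (\ref{cox}) can be applied to shorten or rearrange the word $s_{e_1}\cdots s_{e_m}$. By Tits' solution of the word problem \cite[theorem 3.3.1]{bb}, such a word is reduced. For $m\ge1$ the product therefore has degree greater than one, which proves the first assertion.

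A product of $\ell\ge2$ distinct involutions has the form (\ref{g}) on the cycle $0,k_1,\dots,k_\ell$, with $\pi$ a rotation. So it has zero entropy.

Conversely, let an element of zero entropy be given which is not conjugate to the identity or to some $L_k$. After conjugation it is a word of length $m\ge2$ whose periodic extension satisfies $k_{j+1}\ne k_j$ for all $j$. Choose a multiple $M$ of $m$ such that the tokens are back in place after $M$ steps and $w=s_{e_1}\cdots s_{e_M}$ is unipotent. Write $w=hyh^{-1}$ with $y\in W_J$ and $J$ affine. Let $E$ be the span of the $h\alpha_e$, $e\in J$. It is invariant under $w$, and the form is positive semidefinite on it.

An element of $W_J$ does not change the sign of a root outside the span of $J$, and $h$ changes the sign of only finitely many roots. So the number of roots outside $E$ whose sign is changed by $w^{-t}$ is bounded in $t$. On the other hand, the word for $w^t$ is reduced, so $w^{-t}$ changes the sign of the distinct roots $w^i\theta_j$, $0\le i<t$, $1\le j\le M$. It follows that every $\theta_j$ lies in $E$. By (\ref{theta}) and induction on $j$, so does every $\alpha_{e_j}$.

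The walk $v_0,v_1,\dots$ is closed and never turns back, so its edges contain a cycle. Let $\delta$ be the sum of the $\alpha_e$ over this cycle. Then $(\delta,\delta)=0$, and by semidefiniteness $\delta$ is orthogonal to $E$. Any further edge $e$ meeting the cycle has $(\delta,\alpha_e)<0$, so the walk uses no such edge. Hence token $0$ runs round a single cycle, of length $\ell+1$ say. It meets the other $\ell$ tokens on that cycle in a fixed cyclic order. Thus $k_1,\dots,k_\ell$ are distinct and $k_{j+\ell}=k_j$. In particular $\ell$ divides $m$, and theorem \ref{t4} is proved.

We illustrate the case of positive entropy with $L_3\circ L_1\circ L_2\circ L_1$ and $n=3$. Let $y_k$ and $z_k$ be the numbers $h_e$ on the edge $\{0,k\}$ and on the opposite edge. By (\ref{game}), $L_2\circ L_1$ followed by the interchange of the indices $2$ and $3$ acts by
\[
\begin{array}{lll}
y_1'=2y_1+y_2+z_3,&y_2'=y_1+z_1+z_3,&y_3'=-y_1-z_3,\\
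z_1'=2y_1+z_2+z_3,&z_2'=z_3,&z_3'=y_1+y_3.
\end{array}
\]
The square of this matrix is the transpose of $\hat g$. Its own characteristic polynomial is $(\mu^2+1)(\mu^4-2\mu^3-2\mu^2-2\mu+1)$. The entropy is therefore $2\log(\phi+\sqrt\phi)$, where $\phi=(1+\sqrt5)/2$.

\section{Conclusion}

The $\Delta\Delta RsG$ mappings, reduced when their dimension is odd, are Liouville integrable for every pair of relatively prime periods. A power of the mapping can be brought into the hierarchy of \cite{ai} by an affine reduction exactly when $\zeta_1+\zeta_2$ is odd. Among all products of the involutions (\ref{re}), zero entropy forces a decomposition into integrable mappings on cycles and three-edge stars. Among the products of the involutions (\ref{Lk}), it singles out the hierarchy itself.

Some questions remain. Theorem \ref{t3} concerns affine changes of variables, as used in \cite{ai2}, and does not exclude a birational equivalence. Theorem \ref{t4} omits the case $n=3$, $\epsilon=\gamma_1+\gamma_2+\gamma_3$. We have not addressed the questions raised in \cite{ai2} about the modified KdV and sine-Gordon mappings.

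\section*{Appendix A. Degrees}

In this appendix we prove (\ref{deg}).\footnote{We follow the usual method of lifting a mapping so that it contracts no divisor, and reading off degrees from its action on divisor classes; see \cite{dsw} and the references there.} Let $\Gamma$ have $N$ vertices. The phase space is either $\mathbb C^N$ or a hyperplane $\Sigma=C$. In the second case we assume that all signs are positive, that $\pi$ is a permutation, that $N\ge3$, and that $C\ne0$ if $N=4$.

For an edge $e=\{i,j\}$, keep the variables $f_k$, $k\notin e$, and introduce $x$ and $y$ by
\begin{equation}\label{chart}
f_i=1/x,\qquad f_i+\sigma_ef_j=(\beta_j-\beta_i)x+yx^2.
\end{equation}
This gives an affine space birational to the phase space. (On the hyperplane, one $f_k$ is eliminated.) Let $E_e$ be its divisor $x=0$. We identify a divisor with the order of vanishing that it defines on rational functions.

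Changing the sign of $f_i$ or $f_j$ does not affect $E_e$, so in the calculations below we take the signs positive. The chart with $i$ and $j$ interchanged has the coordinates $-x+O(x^3)$ and $y+O(x)$, so it defines the same $E_e$. Along $E_e$ the functions $f_i$ and $f_j$ have simple poles, and the other $f_k$ are regular. If $e'$ is disjoint from $e$, then $\varphi_{e'}$ does not vanish identically on $E_e$. This is the only place where the condition on $C$ is used.

Let ${\cal D}$ consist of the irreducible hypersurfaces of the phase space, the hyperplane at infinity $H$, and the $E_e$. We claim that, for $\beta_i\ne\beta_j$, the mapping $r_e$ carries ${\cal D}$ bijectively to the corresponding set for the new parameters. It fixes $H$, since it is regular and equal to the identity at a general point of $H$. It is an isomorphism away from $\varphi_e=0$, so it permutes the other affine hypersurfaces. There remain three cases.

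Case 1) {\em The divisors $\varphi_e=0$ and $E_e$.} Put $\eta=\beta_j-\beta_i$. In the chart (\ref{chart}) of the target we have
\[
x'=\frac{\varphi_e}{f_i\varphi_e-\eta},\qquad y'=f_i(f_i\varphi_e-\eta).
\]
So $\varphi_e=0$ is mapped birationally onto $E_e$. Since $r_e$ is an involution, $E_e$ is mapped onto $\varphi_e=0$.

Case 2) {\em $E_{e'}$ with $e'=\{k,i\}\sim e$.} Use the chart with $x=1/f_k$. Then $1/(f_i+f_j)=-x-f_jx^2+O(x^3)$, and therefore
\[
f_k'+f_i'=(\beta_j-\beta_k)x+[y-(\beta_i-\beta_j)f_j]x^2+O(x^3).
\]
As $\beta_i'=\beta_j$, we get $x'=x$, $y'=y-(\beta_i-\beta_j)f_j+O(x)$ and $f_j'=f_j+O(x)$. So $E_{e'}$ is mapped birationally onto $E_{e'}$.

Case 3) {\em $E_{e'}$ with $e'$ disjoint from $e$.} Here $r_e$ leaves $x$ and $y$ unchanged, and is regular and invertible at a general point of $E_{e'}$. Again $E_{e'}$ is mapped onto $E_{e'}$.

This proves the claim. Now form the free abelian group on ${\cal D}$, modulo the divisors of rational functions. By unique factorization of polynomials, the classes of $H$ and the $E_e$ form a basis. The coefficient of $H$ in the class of an affine hypersurface is its degree.

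The function $\varphi_e$ has simple zeros on $\varphi_e=0$ and on $E_e$, and simple poles on $H$ and on the $E_{e'}$ with $e'\sim e$. Hence the pullback $r_e^*$ fixes all basis elements except $E_e$, and
\[
r_e^*E_e=E_e-A_e,\qquad A_e=2E_e-\sum_{e'\sim e}E_{e'}-H.
\]
In particular $r_e^*A_{e'}=A_{e'}-(\alpha_{e'},\alpha_e)A_e$. So the linear map $\alpha_e\mapsto A_e$ intertwines $s_e$ with $r_e^*$, and the coefficient of $H$ in the image of a vector $\theta$ is $-\hgt\theta$.

The symmetry in (\ref{g}) only permutes the $E_e$ and does not affect the degree, so we omit it. Telescoping $g^*=r_{e_1}^*\cdots r_{e_m}^*$ gives
\begin{equation}\label{Ee}
\mbox{coefficient of $H$ in }g^*E_e=\sum_{k:\ e_k=e}\hgt\theta_k.
\end{equation}
Each $g^*E_e$ is either one of the $E_{e'}$, in which case (\ref{Ee}) is zero, or an affine hypersurface of degree (\ref{Ee}). These hypersurfaces are distinct. They are exactly the affine poles of the components $f_i\circ g$, and the poles are simple. So the least common denominator of the components has degree $\sum_k\hgt\theta_k$. Each component has a simple pole on $H$, so the corresponding numerators have degree one more. This is (\ref{deg}).

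\section*{Appendix B. Unipotent elements}

In this appendix we show that a unipotent $w\in W$ is conjugate to an element of some $W_J$, with $J$ affine or empty.\footnote{The argument adapts the standard treatment of isotropic imaginary roots \cite[chapter 5]{kac}. For the general theory of spectral radii in Coxeter groups see \cite{mcm}.} We use induction on the number of edges.

If $w\ne1$, choose a root $\alpha$ with $w\alpha\ne\alpha$. Then $w^t\alpha$ is a nonconstant polynomial in $t$. Replacing $\alpha$ by $-\alpha$ if necessary, we may assume that for large $t$ these are distinct positive roots. Let $\delta$ be a positive multiple of the leading coefficient with integer coordinates. Then $w\delta=\delta$, and $(w^t\alpha,w^t\alpha)=2$ gives $(\delta,\delta)=0$.

Any $h\in W$ makes only finitely many positive roots negative, so $h\delta$ has nonnegative coordinates. After conjugating $w$ we may thus assume that $\delta=\sum\delta_e\alpha_e$ has the least height in its orbit. Then $(\delta,\alpha_e)\le0$ for every $e$. Let $J_1$ be the set of edges with $\delta_e>0$. From $0=(\delta,\delta)=\sum\delta_e(\delta,\alpha_e)$ we obtain
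\begin{equation}\label{null}
2\delta_e=\sum_{e'\sim e}\delta_{e'}\qquad(e\in J_1).
\end{equation}

If three edges of $J_1$ meet at a vertex, the sum of their three equations shows that no other edge of $J_1$ meets any of them. They then form a three-edge star which is a component of $J_1$. Every other component is a cycle or a path. For a path, the sum of the equations (\ref{null}) would make the coefficients of the end edges vanish. Hence $J_1$ is affine.

Let $J_2$ be the set of edges disjoint from all edges of $J_1$. Then $(\delta,\alpha_e)=0$ exactly for $e\in J_1\cup J_2$. If a linear form is nonnegative on all the $\alpha_e$, its stabilizer in $W$ is generated by the $s_e$ for which it vanishes on $\alpha_e$ \cite[section 5.13]{hum}. Applying this to $-(\delta,\cdot)$ gives $w=w_1w_2$ with $w_i\in W_{J_i}$. On the span of $J_2$ the element $w_2$ acts as $w$ does, so it is unipotent. The induction hypothesis, applied to $J_2$, completes the proof.

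\end{document}
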